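# Which lattice Gaussian fields have a finite range decomposition?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the covariances on $\mathbb Z^d$, stationary or not, that have a nondegenerate finite range decomposition with the usual scaling and derivative bounds. They are exactly the elliptic covariances that satisfy standard kernel estimates. No underlying local operator is needed. As a consequence, the main theorem of Brydges, Guadagni and Mitter extends to all elliptic symbols of order $\alpha\in(0,d)$, including long-range walks with power-law jumps. For the Laplacian and its powers we obtain convergence to the continuum at rate $L^{-2n}$, and show that no decomposition converges faster. We also prove that discrete fractional Gaussian fields have a white-noise decomposition, answering a question of Schweiger.

## 1. Introduction

### Known results

Brydges, Guadagni and Mitter [BGM, Theorem 1.1] treat $(a-\Delta)^{-1}$ and $(-\Delta)^{-\alpha/2}$, $0<\alpha<2$, on $\mathbb Z^d$ with $d\ge3$. For large dyadic $L$, they write these kernels as sums of positive semidefinite kernels of range $O(L^n)$. The rescaled terms are uniformly smooth and converge to a continuum limit. The strongest later results I know are the following.

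- Brydges–Talarczyk [BT], Adams–Kotecký–Müller [AKM] and Runa [Ru] treat Green functions of more general local elliptic operators and systems.
- Bauerschmidt [Ba] treats Green functions of operators with finite propagation speed, including on graphs. For constant coefficients he obtains the convergence rate $L^{-n}$, improving the $L^{-n/2}$ of Brydges–Mitter [BM].
- Mitter [Mi] and Slade [Sl] treat $(a+(-\Delta)^{\alpha/2})^{-1}$, $0<\alpha<2$, by writing it as a positive mixture of resolvents of $\Delta$.
- Buchholz [Bu] obtains matching upper and lower Fourier bounds, at the price of finite smoothness.
- Schweiger [Sc] obtains white-noise decompositions for finite difference operators and their integer powers. He leaves discrete fractional fields open.

All these constructions start from a local operator. The construction of Hainzl–Seiringer [HS] instead requires radial symmetry in $\mathbb R^d$. The opening question of [BGM] is which Gaussian fields are finite range decomposable. It is recorded as open in [Ba, §1.2] and, with regularity bounds, in [Mi, §1]. I know of no later answer.

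### Notation

Fix $d\ge1$, $0<\alpha<d$ and any real $L>1$. A *kernel* is a real symmetric function $C$ on $\mathbb Z^d\times\mathbb Z^d$, and $C[u]=\sum C(x,y)u(x)\overline{u(y)}$ is its quadratic form. We write $\nabla^\beta$ for a product of $|\beta|$ forward differences in any of the variables. On the torus $\mathbb T^d=[-\pi,\pi]^d$, $dp$ is normalized Lebesgue measure and $|p|$ is the distance to $2\pi\mathbb Z^d$.

To include massive fields, fix a *profile* $m:[0,\infty)\to(0,1]$ such that $m(0)=1$ and $(1+t)^\kappa m(t)$ is nonincreasing for some $\kappa>\alpha$. Let $\mu\in[0,1]$ be an inverse correlation length. The massless case is $\mu=0$. Implicit constants may depend on orders of derivatives and decay exponents, but never on the scale $n$ or the mass.

**Definition.** A *regular finite range decomposition* of $C$ is a sequence of positive semidefinite kernels $C_n$, $n\ge0$, with $C=\sum_nC_n$, such that $C_n(x,y)=0$ for $|x-y|\ge L^n$ and, for some $\gamma'>0$ and all $\beta$,
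$$|\nabla^\beta C_n(x,y)|\lesssim L^{n(\alpha-d-|\beta|)}\,m(\gamma'\mu L^n).\tag{R}$$
It is *nondegenerate* if
$$C_n[u]\gtrsim L^{\alpha n}\int_{|p|_\infty\le\pi L^{-n}}|\hat u|^2\,dp\qquad\text{whenever }\mu L^n\le1.\tag{N}$$

For stationary kernels and $\mu=0$, regularity amounts to items (1)–(3) of [BGM, Theorem 1.1], up to a shift of the index. A lower bound of type (N) is proved in [Bu] for Bauerschmidt's decomposition.

### New results

**Theorem 1 (characterization).** *A kernel $C$ has a nondegenerate regular finite range decomposition if and only if both of the following hold.*

*Kernel estimates: for some $\gamma>0$ and all $\beta$,*
$$|\nabla^\beta C(x,y)|\lesssim(1+|x-y|)^{\alpha-d-|\beta|}\,m(\gamma\mu|x-y|).\tag{K}$$
*Ellipticity: for all finitely supported $u$,*
$$C[u]\gtrsim\int(\mu+|p|)^{-\alpha}|\hat u|^2\,dp.\tag{E}$$
*Moreover, (K) is necessary for any regular decomposition. Thus, under (E), a regular decomposition exists if and only if (K) holds.*

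**Theorem 2 (structure).** *Under (K) and (E), the decomposition can be chosen with the following properties. The integer $M$, the functions $\psi,v,h$ and all constants depend only on $d,\alpha,L,m$ and the constants in (K) and (E).*

*(a) We have $C_n(x,y)=\psi_n(x-y)C(x,y)+V_n(x-y)$, where $\psi_n,V_n$ depend only on those data and $\mu$. For $n\ge M$,*
$$\psi_n(x)=\psi(x/L^n),\qquad V_n(x)=L^{n(\alpha-d)}v(x/L^n,\mu L^n),$$
*with $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $v(\cdot,t)\in C_c^\infty(\mathbb R^d)$.*

*(b) For a positive function $h$ that decreases faster than any power,*
$$C_n[u]\asymp L^{\alpha n}m(\gamma'\mu L^n)\int h(L^{n-M}|p|)\,|\hat u|^2\,dp.$$
*The form $|(\psi_nC)[u]|$ obeys the upper bound with $h^2$ in place of $h$.*

*(c) There is $R$ such that $C_n=\sum_{k\in\mathbb Z^d}B_{n,k}$, where $B_{n,k}$ is positive semidefinite and supported in $\{|x-k|,|y-k|\le RL^n\}$. If $C$ is stationary, $B_{n,k}$ is the translate of $B_{n,0}$ by $k$.*

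By (a), the map $C\mapsto C_n$ is affine. It preserves stationarity, and smooth or analytic dependence on parameters at fixed $\mu$. Part (b) gives two-sided bounds like Buchholz's, with smoothness of all orders.

The next theorem contains [BGM, Theorem 1.1]. Call an even function $\lambda$ on $\mathbb T^d$ an *elliptic symbol* if it is smooth away from $0$ and
$$\lambda(p)\gtrsim|p|^\alpha,\qquad|\partial^\beta\lambda(p)|\lesssim|p|^{\alpha-|\beta|}.$$
Say that it has *correction exponent* $\omega>0$ if $|\partial^\beta(\lambda-\lambda_0)|\lesssim|p|^{\alpha+\omega-|\beta|}$ near $0$, for some $\lambda_0$ that is even, smooth, positive and homogeneous of degree $\alpha$ on $\mathbb R^d\setminus\{0\}$. On $L^{-n}\mathbb Z^d$, write $\nabla_n$ for difference quotients and put $\hat\Gamma(\xi)=L^{-nd}\sum_z\Gamma(z)e^{-i\xi\cdot z}$.

**Theorem 3 (resolvents).** *Let $\lambda$ be an elliptic symbol, and let $\hat G^a=(a+\lambda)^{-1}$ for $a\ge0$. There are positive semidefinite functions $\Gamma_n^s$ on $L^{-n}\mathbb Z^d$, $s\ge0$, vanishing for $|z|\ge1$, with the following properties.*

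1. *$G^a(x)=\sum_{n\ge0}L^{-n(d-\alpha)}\,\Gamma_n^{L^{\alpha n}a}(x/L^n)$.*
2. *For all $\beta,k$ and $|\xi|_\infty\le\pi L^n$, we have $|\nabla_n^\beta\Gamma_n^s|\lesssim r$ and $\hat\Gamma_n^s(\xi)\lesssim r(1+|\xi|)^{-k}$. Here $r=(1+s)^{-2}$ if $s\le L^{\alpha n}$, and $r=(1+s)^{-1}$ otherwise.*
3. *If $\lambda$ has correction exponent $\omega$, there are positive semidefinite $\Gamma_*^s\in C_c^\infty(\mathbb R^d)$ such that*
$$|\nabla_n^\beta(\Gamma_n^s-\Gamma_*^s)|\lesssim L^{-\omega n}\,r\qquad(s\le L^{\alpha n}).$$
*In particular, $\hat\Gamma_n^s\to\hat\Gamma_*^s$ pointwise and $\nabla_n^\beta\Gamma_n^s-\partial^\beta\Gamma_*^s\to0$ uniformly.*
4. *These statements apply to $(-\Delta)^{\alpha/2}$ for every $0<\alpha<d$, with $\omega=2$. For $-\Delta$ itself one can take $r=e^{-c\sqrt s}$ when $s\le L^{2n}$.*
5. *For $\alpha<2$ they apply, with $\omega=2-\alpha$, to the walk with jump rates $J(x)=b(x/|x|)|x|^{-d-\alpha}$, where $b$ is smooth, even and positive.*

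**Theorem 4 (the rate is optimal).** *Let $L\ge2$ be an integer. Suppose that*
$$(-\Delta)^{-\alpha/2}(x)=\sum_{n\ge0}L^{-n(d-\alpha)}\Gamma_n(x/L^n),$$
*where the $\Gamma_n$ are supported in a fixed ball. Then there is no function $\Gamma_*$ with $\sup_{L^{-n}\mathbb Z^d}|\Gamma_n-\Gamma_*|=o(L^{-2n})$.*

In item 3 the same difference quotient acts on both functions. Replacing $\nabla_n^\beta\Gamma_*^s$ by $\partial^\beta\Gamma_*^s$, as in [Ba, BM], costs $O(L^{-n})$ when $\beta\ne0$. With centred differences it costs only $O(L^{-2n})$.

For $d\ge2$, a field on $\mathbb Z^d$ belongs to Muirhead's class $\mathcal F_\tau$ ([Mu]; see [Sc, Definition 1.1]) if it has the law of $x\mapsto\int\mathfrak q(x-z,t)\,d\mathcal W(z,t)$. Here $\mathcal W$ is white noise on $\mathbb R^d\times\mathbb R_+$, and $\mathfrak q\in L^2$ must satisfy three conditions:

- it is even in $z$ and supported in $|z|\le t/2$;
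- the map $t\mapsto\mathfrak q(\cdot,t)\in L^1$ is continuous and nonzero at some point;
- $\int_t^\infty\!\int\mathfrak q^2\lesssim t^{-\tau}$.

**Corollary 5.** *Let $C$ be stationary and $\mu=0$. Then $C$ has a nondegenerate regular decomposition if and only if it has spectral density $1/\lambda$ for an elliptic symbol $\lambda$. In that case, if $d\ge2$, the field belongs to $\mathcal F_{d-\alpha}$.*

This includes the discrete fractional fields with covariance $(-\Delta)^{-\alpha/2}$, left open in [Sc], and the free fields of the long-range walks above. Muirhead's sharpness theorem for level-set percolation [Mu, Theorem 1.2] therefore applies to them.

Section 5 shows that (E) cannot be dropped, and answers the question of [BGM] on $\mathbb Z^d$ when no bounds are required. We do not treat $\alpha\ge d$ or general graphs, and we do not classify degenerate regular decompositions.

## 2. From signed to positive decompositions

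Cutting off a kernel in space gives a finite range decomposition whose terms need not be positive. We show that a sum of $M$ consecutive terms is positive up to two boundary terms, whose size does not depend on $M$. Averaging over the position of the window then makes the boundary terms small enough to absorb.

**Proposition 6.** *Let $K_n$ and $W_n\ge0$, $n\ge0$, be quadratic forms on a real vector space, with $W=\sum W_n$ finite. Put $K_n=W_n=0$ for $n<0$, and let subscripts such as $I$ or $\le n$ denote partial sums. Assume that, for some $0<c\le1$ and $B>0$:*

- *(H1) $|K_n[u]|\le W_n[u]$;*
- *(H2) $\sum_nK_n[u]\ge cW[u]$;*
- *(H3) for each $n\ge0$, every $u$ splits as $u=u_n^{\rm lo}+u_n^{\rm hi}$ with*
$$W_{\le n}[u_n^{\rm lo}]+W_{>n}[u_n^{\rm hi}]\le BW_n[u].$$

*Then for any integer $M\ge128B/c^2$, the forms*
$$C_n=\frac1M\sum_{j=n-M+1}^{n}\Big(K_j-\frac c4W_j\Big)+\frac c8\,(W_n+W_{n-M})\tag{1}$$
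*satisfy $\sum_{n\ge0}C_n=\sum_{n\ge0}K_n$ and $C_n\ge\frac c{16}(W_n+W_{n-M})$.*

*Proof.* Every $j\ge0$ lies in exactly $M$ windows. This gives the identity for the sum.

Fix $n$, and put $k=n-M$ and $I=(k,n]$. If $k<0$, then (H3) holds at $k$ with $u_k^{\rm lo}=u$ and $u_k^{\rm hi}=0$. Write $u=y+z$, where
$$y=u_k^{\rm lo}-u_n^{\rm lo}=u_n^{\rm hi}-u_k^{\rm hi},\qquad z=u_n^{\rm lo}+u_k^{\rm hi}.$$
A nonnegative form satisfies $Q[f\pm g]\le2Q[f]+2Q[g]$. Apply this to $W_I[z]$, to $W_{\le k}[y]$ using the first expression for $y$, and to $W_{>n}[y]$ using the second. Adding the results and using (H3) gives
$$\mathcal E:=W_I[z]+W_{I^c}[y]\le2B\,(W_n[u]+W_k[u]).$$

By (H1) and (H2),
$$K_I[y]\ge cW_I[y]-W_{I^c}[y].$$
Since $|K_I|\le W_I$, polarization with the vectors $ty\pm z/t$, where $t^2=c/2$, bounds the associated bilinear form:
$$2|K_I(y,z)|\le\tfrac c2W_I[y]+\tfrac2cW_I[z].$$
Also $K_I[z]\ge-W_I[z]$ and $W_I[y]\ge\frac12W_I[u]-W_I[z]$. Hence
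$$K_I[u]\ge\tfrac c4W_I[u]-\big(1+\tfrac2c+\tfrac c2\big)\mathcal E\ge\tfrac c4W_I[u]-\tfrac{8B}c\,(W_n[u]+W_k[u]).$$
Insert this in (1) and use $8B/(cM)\le c/16$. ∎

Condition (H3) is a bound on a $K$-functional in the sense of interpolation theory. The averaging is in the spirit of IMS localization, applied to the scale index.

## 3. Proofs of Theorems 1 and 2

### Necessity

Suppose that $C$ has a regular decomposition. If $|x-y|>2|\beta|$, only terms with $L^n\ge|x-y|/2$ contribute to $\nabla^\beta C(x,y)$. Summing (R) gives (K) with $\gamma=\gamma'/2$. If $|x-y|\le2|\beta|$, then (K) holds because $C$ is bounded and $\mu\le1$.

Suppose also that (N) holds. For $p\ne0$, let $n\ge0$ be maximal with $L^n\max(\mu,|p|_\infty/\pi)\le1$. Then $L^{\alpha n}\gtrsim(\mu+|p|)^{-\alpha}$. So summing (N) over $n$ gives (E).

For the converse, assume (K) and (E). We construct $K_n$ and $W_n$ and apply Proposition 6. The idea of using a reference kernel with slower Fourier decay is related to [Bu].

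### Step 1: a signed decomposition

Fix an even smooth $\chi:\mathbb R^d\to[0,1]$, supported in $|z|<1$ and equal to $1$ on $|z|\le\frac12$. Put $\chi_n(x)=\chi(x/L^n)$ for $n\ge0$, and $\chi_n=0$ for $n<0$. With $\gamma_1=\gamma/(4L)$, define
$$K_n(x,y)=(\chi_n-\chi_{n-1})(x-y)\,C(x,y),\qquad\sigma_n=L^{\alpha n}m(\gamma_1\mu L^n).$$
Then $\sum K_n=C$, the kernel $K_n$ vanishes for $|x-y|\ge L^n$, and
$$|\nabla^\beta K_n|\lesssim\sigma_nL^{-n(d+|\beta|)}.\tag{2}$$
Indeed, if $n\ge1$ and $L^{n-1}\ge4|\beta|$, the discrete Leibniz rule involves differences of $C$ only where $|x-y|\ge L^{n-1}/4$, and (K) applies. For the boundedly many remaining $n$, we have $\sigma_n\asymp1$ and $C$ is bounded.

By (2), the kernel of $(1-L^{2n}\Delta)^jK_n(1-L^{2n}\Delta)^k$ is $O(\sigma_nL^{-nd})$, and it has range $O(L^n)$. By Schur's test its norm on $\ell^2$ is $O(\sigma_n)$. Let $\Lambda_n$ be the Fourier multiplier $1+L^n|p|$. Since $\Lambda_n(1-L^{2n}\Delta)^{-1}$ is uniformly bounded, there are constants $A_{jk}$ with
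$$\|\Lambda_n^jK_n\Lambda_n^k\|\le A_{jk}\,\sigma_n\qquad(j,k\ge0).\tag{3}$$

### Step 2: one weight for all orders

Fix a real even $\varphi\in C_c^\infty(\{|z|<\frac12\})$ with $\int\varphi^2=1$, and let $\theta=\varphi*\varphi$. Then $\hat\theta\ge0$ and $\theta(0)=1$. For use in Step 6, put
$$e_R(z)=\chi(z/2)\big(\theta(z/R)^{-1}-1\big),\qquad R\ge R_0,$$
where $R_0$ is so large that $\theta\ge\frac12$ on $|z|\le2/R_0$. The functions $Re_R$ are supported in $|z|\le2$ and are uniformly bounded in every $C^k$. Therefore
$$\rho=\hat\theta+\sup_{R\ge R_0}R\,|\hat e_R|$$
decreases faster than any power.

Choose $b_k$ with $(y+t)^k\le2y^k+b_kt^k$ for all $y,t\ge0$. For $k>d$, choose $\varepsilon_k>0$ such that
$$\varepsilon_k\max\Big\{1,\ b_k,\ b_k\!\int\rho(\nu)|\nu|^kd\nu,\ \max_{i,j\le k}A_{ij}\Big\}\le\frac1{k!}.$$
Define
$$H(t)=\sum_{k>d}\varepsilon_k(1+t)^k,\qquad h=1/H,\qquad N(t)=2+h(0)\sum_{k>d}\varepsilon_kb_kt^k.$$
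Then $h$ is positive and decreases faster than any power, and $(1+t)^{d+1}h(t)$ is nonincreasing. The choice of $b_k$ gives $H(t+t')\le N(t')H(t)$. Consequently
$$h(t')\le N(|t-t'|)\,h(t)\quad(t,t'\ge0),\qquad\int\rho(\nu)N(|\nu|)\,d\nu<\infty.\tag{4}$$

Let $S_n=\sum_{k>d}\varepsilon_k\Lambda_n^k$, the multiplier $H(L^n|p|)$. By (3),
$$\|S_nK_nS_n\|\le\sigma_n\sum_{j,k\ge2}\frac1{j!\,k!}\le\sigma_n.$$
Thus
$$|K_n[u]|\le\sigma_n\int h(L^n|p|)^2\,|\hat u|^2\,dp.\tag{5}$$

### Step 3: the reference kernels

By (4), the convolution $\hat\theta*h(|\cdot|)$ on $\mathbb R^d$ is comparable to $h(|\cdot|)$. Let $\hat w$ be a constant multiple of this convolution such that
$$h(0)\,h(|\xi|)\le\hat w(\xi)\lesssim h(|\xi|).$$
Then $w$ is real, even and smooth. It is the product of $\theta$ and a smooth function, so it is supported in $|z|<1$. Put
$$W_n(x,y)=\sigma_nL^{-nd}\,w\big((x-y)/L^n\big).$$
This kernel satisfies (2) and vanishes for $|x-y|\ge L^n$.

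Poisson summation gives $\hat W_n(p)=\sigma_n\sum_{j\in\mathbb Z^d}\hat w(L^n(p+2\pi j))$. For $p\in[-\pi,\pi]^d$, the Euclidean norm of $p+2\pi j$ is at least $\max(|p|,\pi|j|)$. Since $(1+t)^{d+1}h(t)$ is nonincreasing, the summand with index $j\ne0$ is $O(|j|^{-d-1}h(L^n|p|))$. Hence
$$h(0)\,g_n(p)\le\hat W_n(p)\lesssim g_n(p),\qquad g_n(p):=L^{\alpha n}m(\gamma_1\mu L^n)\,h(L^n|p|).\tag{6}$$

### Step 4: the hypotheses of Proposition 6

Work on the space $\mathcal V$ of real $u\in\ell^2$ with $\int(\mu+|p|)^{-\alpha}|\hat u|^2dp<\infty$. The weight is integrable because $\alpha<d$. Thus finitely supported functions belong to $\mathcal V$ and are dense in it.

Hypothesis (H1) follows from (5), (6) and $h\le h(0)$.

Decreasing $\kappa$ if necessary, assume $\alpha<\kappa\le d+1$. Then $g_n\lesssim L^{\alpha n}(1+L^n(\mu+|p|))^{-\kappa}$, and so
$$\sum_n\hat W_n(p)\lesssim(\mu+|p|)^{-\alpha}.$$
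Therefore $W$ and $\sum K_n$ are continuous forms on $\mathcal V$. Condition (E) gives (H2) for finitely supported $u$, and density gives it on $\mathcal V$.

For (H3), let $u_n^{\rm lo}$ be the Fourier projection of $u$ onto $\Omega_n=\{p:L^n(\mu+|p|)\le1\}$. On $\Omega_n$,
$$\sum_{j\le n}g_j\lesssim L^{\alpha n}\lesssim g_n.$$
Off $\Omega_n$, either $\mu L^n>\frac12$ or $L^n|p|>\frac12$. Both $F=m$ and $F=h$ are nonincreasing and satisfy
$$F(L^it)\le(1+1/t)^\kappa L^{-\kappa i}F(t)\qquad(i\ge0,\ t>0).$$
So off $\Omega_n$ we have $g_{n+i}\lesssim L^{-(\kappa-\alpha)i}g_n$, and hence $\sum_{j>n}g_j\lesssim g_n$. Together with (6), this proves (H3).

### Step 5: Theorem 1 and Theorem 2(a), (b)

Define $C_n$ by (1). These kernels are positive semidefinite, sum to $C$, and vanish for $|x-y|\ge L^n$. They satisfy (R) with $\gamma'=\gamma_1L^{-M}$, because $K_j$ and $W_j$ satisfy (2).

Formula (1) gives Theorem 2(a), with
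$$\psi_n=\frac{\chi_n-\chi_{n-M}}M,\qquad v(z,t)=\sum_{i=0}^Mc_i\,L^{i(d-\alpha)}m(\gamma_1L^{-i}t)\,w(L^iz).$$
Here $c_i$ is the coefficient of $W_{n-i}$ in (1).

Both upper bounds in Theorem 2(b) follow from (5), (6) and the monotonicity of $m$ and $h$. For $n\ge M$, the lower bound follows from $C_n\ge\frac c{16}W_{n-M}$. For $n<M$, it follows from $C_n\ge\frac c{16}W_n$ and $\hat W_n\gtrsim1$. This lower bound implies (N), so Theorem 1 is proved.

### Step 6: Theorem 2(c)

We use a sliding localization, as in [CLY]. Put
$$\tilde C_n(x,y)=\big(1+e_R((x-y)/L^n)\big)\,C_n(x,y).$$
Let $u_\nu(x)=e^{i\nu\cdot x/L^n}u(x)$. This translates $\hat u$ by $\nu/L^n$. Hence Theorem 2(b) and (4) give $C_n[u_\nu]\lesssim N(|\nu|)\,C_n[u]$. By Fourier inversion for $e_R$,
$$|\tilde C_n[u]-C_n[u]|\lesssim\int|\hat e_R(\nu)|\,C_n[u_\nu]\,d\nu\lesssim\frac{C_n[u]}R\int\rho(\nu)N(|\nu|)\,d\nu.$$
We can therefore fix $R\ge\max(R_0,2\sqrt d)$ so large that $\tilde C_n\ge0$ for every $n$.

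Put $\ell=RL^n$. Since $C_n$ vanishes for $|x-y|\ge L^n$, we have $C_n(x,y)=\theta((x-y)/\ell)\,\tilde C_n(x,y)$. As $\theta=\varphi*\varphi$, the kernels
$$B_{n,k}(x,y)=\ell^{-d}\int_{k+[0,1)^d}\varphi\Big(\frac{x-z}\ell\Big)\,\tilde C_n(x,y)\,\varphi\Big(\frac{y-z}\ell\Big)\,dz$$
sum to $C_n$. They are positive semidefinite and have the stated supports. If $C$ is stationary, so is $\tilde C_n$, and they are translates of one another. ∎

## 4. Stationary fields

We use a standard estimate.

**Lemma 7.** *Let $\tau>-d$, and suppose that $|\partial^\beta g(p)|\lesssim|p|^{\tau-|\beta|}$ on $\mathbb R^d\setminus\{0\}$ for all $\beta$. Then the inverse Fourier transform $\check g$ is smooth away from $0$, and $|\partial^\beta\check g(x)|\lesssim|x|^{-d-\tau-|\beta|}$. The same bound holds for $\nabla^\beta\check g(x)$ when $|x|>2|\beta|$.*

*Proof.* Split $g$ smoothly into pieces supported where $|p|\asymp2^j$, $j\in\mathbb Z$. By integration by parts, the $j$th piece contributes $O(2^{j(d+\tau+|\beta|)}(1+2^j|x|)^{-k})$ for every $k$. Sum over $j$. Differences are averages of derivatives. ∎

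Fix $\eta\in C_c^\infty((-2\pi,2\pi)^d)$ with $\sum_j\eta(\cdot+2\pi j)=1$. Then $\eta=1$ near $0$. The lattice function with periodic Fourier transform $f$ is the restriction of $(\eta f)^\vee$ to $\mathbb Z^d$.

### Proof of Theorem 3

**Items 1 and 2.** Put $\bar a=\max(1,a)$, $\mu=\min(1,a^{1/\alpha})$ and $C=\bar aG^a$. The Fourier transform $f=\bar a/(a+\lambda)$ of $C$ satisfies, uniformly in $a$,
$$f\asymp(\mu+|p|)^{-\alpha},\qquad|\partial^\beta f|\lesssim f\,|p|^{-|\beta|}.$$
In particular, (E) holds. For $a>0$, the identity $f-\bar a/a=-\lambda f/a$ also gives
$$|\partial^\beta(f-\bar a/a)|\lesssim\mu^{-2\alpha}|p|^{\alpha-|\beta|}.\tag{7}$$
Subtracting a constant from $f$ changes $C$ only at $0$. Apply Lemma 7 to $\eta f$ and, if $a>0$, to $\eta(f-\bar a/a)$. We obtain
$$|\nabla^\beta C(x)|\lesssim|x|^{\alpha-d-|\beta|}(1+\mu|x|)^{-2\alpha}\qquad(|x|>2|\beta|).\tag{8}$$
Also $|C|\le\int f\,dp\lesssim1$. So (K) holds with $m(t)=(1+t)^{-2\alpha}$, uniformly in $a$.

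Take the decomposition of Theorem 2. For $s=L^{\alpha n}a$, set
$$\Gamma_n^s(z)=\bar a^{-1}L^{n(d-\alpha)}C_n(L^nz).$$
This gives item 1. Item 2 follows from (R) and Theorem 2(b), because $\bar a^{-1}m(\gamma'\mu L^n)\lesssim r$.

**Item 3.** Now $a\le1$. Let $G_*^a$ be the inverse Fourier transform of $f_0=(a+\lambda_0)^{-1}$ on $\mathbb R^d$. On $\mathbb Z^d\setminus\{0\}$, the difference $G^a-G_*^a$ is the inverse transform of either of the functions
$$\eta f-f_0,\qquad\eta(f-1/a)-(f_0-1/a),$$
the second being used only for $a>0$. Near $0$, both equal $(\lambda_0-\lambda)ff_0$.

The first function satisfies the hypothesis of Lemma 7 with $\tau=\omega-\alpha$. The second, multiplied by $a^2$, satisfies it with $\tau=\omega+\alpha$. Away from $0$, this last claim uses (7) and its analogue for $f_0$. Therefore
$$|\nabla^\beta(G^a-G_*^a)(x)|\lesssim|x|^{\alpha-d-\omega-|\beta|}(1+\mu|x|)^{-2\alpha}\qquad(|x|>2|\beta|).\tag{9}$$

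Define $\Gamma_*^s=\psi\,G_*^s+v(\cdot,s^{1/\alpha})$, which lies in $C_c^\infty(\mathbb R^d)$. Homogeneity gives $G_*^s(z)=L^{n(d-\alpha)}G_*^a(L^nz)$. So for $n\ge M$, Theorem 2(a) yields
$$\Gamma_n^s(z)-\Gamma_*^s(z)=\psi(z)\,L^{n(d-\alpha)}\,(G^a-G_*^a)(L^nz).$$
Since $\psi$ is supported away from $0$, (9) and the Leibniz rule give the estimate for large $n$. For bounded $n$, the parameter $s$ and both functions are bounded, so the estimate holds there too. Convergence of Riemann sums gives $\hat\Gamma_n^s\to\hat\Gamma_*^s$. In particular, $\hat\Gamma_*^s\ge0$.

**Item 4.** Write $\sum_i(2-2\cos p_i)=|p|^2(1+\epsilon(p))$. Near $0$ we have $|\partial^\beta\epsilon|\lesssim|p|^{2-|\beta|}$. So the symbol of $(-\Delta)^{\alpha/2}$ is elliptic, with $\lambda_0=|p|^\alpha$ and $\omega=2$.

Now let $\alpha=2$ and $a>0$. For $e\in\{\pm e_1,\dots,\pm e_d\}$, put $p'=p+i\mu e/2$. Then
$$\operatorname{Re}\,(a+\lambda(p'))\ge a/2+\lambda(p),$$
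and likewise for $\lambda_0(p')=\sum_j(p_j')^2$ and for smaller imaginary shifts. On the support of $\eta$,
$$|\partial^\beta\lambda(p')|\lesssim(\mu+|p|)^{2-|\beta|},\qquad|\partial^\beta(\lambda-\lambda_0)(p')|\lesssim(\mu+|p|)^{4-|\beta|}.$$
Thus Lemma 7 applies to $\eta(p)f(p')$ with $\tau=-2$. For $a\le1$, it also applies to $\eta(p)f(p')-f_0(p')$ with $\tau=0$. By a contour shift, the inverse transforms on $\mathbb Z^d\setminus\{0\}$ are $C$ and $G^a-G_*^a$, each multiplied by $\exp(\mu\,e\cdot x/2)$.

Choose $e$ with $e\cdot x\ge|x|/\sqrt d$. The Leibniz rule gives (8) and (9) with their last factor replaced by
$$(1+\mu|x|)^{|\beta|}\exp\big(-\mu|x|/(2\sqrt d)\big).$$
We may therefore run the argument above with $m(t)=e^{-t}(1+t)^{-4}$ and $\gamma=1/(4\sqrt d)$. This gives $r=e^{-c\sqrt s}$.

**Item 5.** Here $\lambda(p)=\sum_{x\ne0}J(x)(1-\cos p\cdot x)$. Let $\lambda_0$ be the corresponding integral over $\mathbb R^d$. It is positive away from $0$ and homogeneous of degree $\alpha$.

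The smooth function $J^\sharp=(1-\chi)J$ agrees with $J$ on $\mathbb Z^d\setminus\{0\}$. We have $\partial^{\beta'}(x^\beta J^\sharp)\in L^1$ whenever $|\beta'|\ge|\beta|$. So $\hat J^\sharp$ is smooth away from $0$, and all its derivatives decrease rapidly. By Poisson summation,
$$\lambda(p)=\sum_{j\in\mathbb Z^d}\big(\hat J^\sharp(2\pi j)-\hat J^\sharp(p+2\pi j)\big).$$
The terms with $j\ne0$ sum to a smooth function on $(-2\pi,2\pi)^d$. The term with $j=0$ equals $\lambda_0(p)-\int\chi J\,(1-\cos p\cdot x)\,dx$, and this integral is entire in $p$ because $\alpha<2$.

Thus $\lambda_0$ is smooth away from $0$, while $\lambda-\lambda_0$ is smooth, even and zero at $0$. It follows that $|\partial^\beta(\lambda-\lambda_0)|\lesssim|p|^{2-|\beta|}$. Finally, $\lambda>0$ on $\mathbb T^d\setminus\{0\}$. So $\lambda$ is elliptic with $\omega=2-\alpha$. ∎

### Proof of Theorem 4

Let $G=(-\Delta)^{-\alpha/2}$. Near $0$,
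$$\hat G(p)=|p|^{-\alpha}+\frac\alpha{24}\,|p|^{-\alpha-2}\sum_ip_i^4+O(|p|^{4-\alpha}),$$
with the corresponding bounds on derivatives of the remainder. Apply Lemma 7 to $\eta\hat G$ minus the first two terms. This gives
$$G=G_0+G_1+O(|x|^{\alpha-d-4}),$$
where $G_0$ and $G_1$ are smooth away from $0$ and homogeneous of degrees $\alpha-d$ and $\alpha-d-2$.

If $G_1$ vanished away from $0$, then $|p|^{-\alpha-2}\sum p_i^4$ would be an even polynomial of degree $2-\alpha<2$, hence constant. This would force $\alpha=2$ and $d=1$, contrary to $\alpha<d$. Taking lattice points whose directions tend to one where $G_1\ne0$, we see that
$$L^{d-\alpha}G(Lx)-G(x)=(L^{-2}-1)\,G_1(x)+O(|x|^{\alpha-d-4})$$
is not $o(|x|^{\alpha-d-2})$.

On the other hand, let the $\Gamma_n$ be supported in $|z|\le R$. For $|x|>R$,
$$L^{d-\alpha}G(Lx)-G(x)=\sum_{n:\,L^n\ge|x|/R}L^{-n(d-\alpha)}\,(\Gamma_{n+1}-\Gamma_n)(x/L^n).$$
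If $\Gamma_n-\Gamma_*=o(L^{-2n})$ uniformly, this sum is $o(|x|^{\alpha-d-2})$, a contradiction. ∎

### Proof of Corollary 5

If $\hat C=1/\lambda$, then (K) and (E) were verified in the proof of Theorem 3. Conversely, suppose that a nondegenerate regular decomposition exists. By Theorems 1 and 2 we may take it stationary. Summation by parts and (R) give, for all $k$,
$$|\partial^\beta\hat C_n(p)|\lesssim L^{n(\alpha+|\beta|)}(1+L^n|p|)^{-k}.$$
So the spectral density $f=\sum\hat C_n$ satisfies $|\partial^\beta f|\lesssim|p|^{-\alpha-|\beta|}$. By (N), $f\gtrsim|p|^{-\alpha}$. Hence $1/f$ is an elliptic symbol.

Diagonalize the finite matrix $B_{n,0}$ of Theorem 2(c). This gives finitely many real functions $q_{n,j}$, supported in $|x|\le RL^n$, with
$$C_n(x)=\sum_j\sum_{y\in\mathbb Z^d}q_{n,j}(x+y)\,q_{n,j}(y).$$
As in [Sc], we place these components on different time intervals. Put $R'=2(R+\sqrt d)$ and $Q=(0,\frac12)^d$. Choose disjoint nonempty open intervals $T_{n,j}\subset(R'L^n,R'L^{n+1})$. Define
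$$\mathfrak q(\pm(x+y),t)=\frac{q_{n,j}(x)}{\sqrt{2|Q|\,|T_{n,j}|}}\qquad(x\in\mathbb Z^d,\ y\in Q,\ t\in T_{n,j}),$$
and put $\mathfrak q=0$ elsewhere. This is well defined because $\mathbb Z^d+Q$ and $\mathbb Z^d-Q$ are disjoint.

The function $\mathfrak q$ is even, is supported in $|z|\le t/2$, and is constant in $t$ on each $T_{n,j}$. The field it generates has covariance $\sum_nC_n=C$ on $\mathbb Z^d$. Finally,
$$\int_t^\infty\!\!\int\mathfrak q^2\le\sum_{n:\,R'L^{n+1}>t}C_n(0)\lesssim t^{-(d-\alpha)}.\qquad∎$$

## 5. The role of the hypotheses

**Proposition 8 (ellipticity cannot be dropped).** *Let $d\ge2$ and $\mu=0$. There is a stationary $C\ge\mathrm{Id}$ that satisfies (K) and has no regular finite range decomposition.*

*Proof.* Let $\hat C=1+\chi(p)|p|^{-\alpha}b(p/|p|)$, where $b\ge0$ is smooth, even, not identically zero, and vanishes on a nonempty open subset of the sphere. Lemma 7 gives (K).

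Suppose that a regular decomposition exists. Average it over translations in large boxes and take a diagonal subsequence. By (R), the limit is a stationary regular decomposition of $C$.

The entire functions $F_n(\xi)=L^{-\alpha n}\hat C_n(\xi/L^n)$ satisfy $|F_n(\xi)|\lesssim e^{|\operatorname{Im}\xi|}$. For $\xi$ in the real open cone where $b$ vanishes, $0\le F_n(\xi)\le L^{-\alpha n}$ for large $n$. By Montel's theorem and the identity theorem, $F_n\to0$ locally uniformly.

Also $F_n(\xi)\lesssim(1+|\xi|)^{-d}$ for $|\xi|_\infty\le\pi L^n$. Hence, in the sum
$$|p|^\alpha\hat C(p)=\sum_n|L^np|^\alpha F_n(L^np),$$
the terms with $|L^np|\notin[\delta,1/\delta]$ contribute $O(\delta^\alpha+\delta^{d-\alpha})$. The boundedly many other terms tend to $0$ as $p\to0$. So $|p|^\alpha\hat C(p)\to0$, which contradicts $b\not\equiv0$. ∎

If no bounds are imposed, the question of [BGM] has an elementary answer on the lattice.

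**Proposition 9.** *Let $\phi$ be a centred Gaussian field on $\mathbb Z^d$, and let $\mathcal H_t$ be the closed span in $L^2$ of $\{\phi_x:|x|\ge t\}$. Then $\phi$ is a sum of independent centred Gaussian fields $\zeta_n$ of range $L^n$ if and only if $\bigcap_t\mathcal H_t=\{0\}$.*

*Proof.* Suppose that $\phi=\sum\zeta_n$. Each $\zeta_n(x)$ is orthogonal to $\mathcal H_t$ for large $t$. So an element of $\bigcap_t\mathcal H_t$ is orthogonal to every $\phi_x$, and is therefore zero.

Conversely, let $P_n$ be the orthogonal projection onto $\mathcal H_{L^n/2}$ for $n\ge0$, and let $P_{-1}=\mathrm{Id}$. The fields $\zeta_n(x)=(P_{n-1}-P_n)\phi_x$ are independent and vanish for $|x|\ge L^n/2$. They sum to $\phi$ because $P_n\to0$ strongly. ∎

## References

- [AKM] S. Adams, R. Kotecký, S. Müller, *Finite range decomposition for families of gradient Gaussian measures*, J. Funct. Anal. 264 (2013); arXiv:1202.1158.
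- [Ba] R. Bauerschmidt, *A simple method for finite range decomposition of quadratic forms and Gaussian fields*, Probab. Theory Relat. Fields 157 (2013), 817–845.
- [BGM] D. C. Brydges, G. Guadagni, P. K. Mitter, *Finite range decomposition of Gaussian processes*, J. Stat. Phys. 115 (2004), 415–449.
- [BM] D. C. Brydges, P. K. Mitter, *On the convergence to the continuum of finite range lattice covariances*, arXiv:1112.0671.
- [BT] D. C. Brydges, A. Talarczyk, *Finite range decompositions of positive-definite functions*, J. Funct. Anal. 236 (2006), 682–711.
- [Bu] S. Buchholz, *Finite range decomposition for Gaussian measures with improved regularity*, J. Funct. Anal. 275 (2018); arXiv:1603.06685.
- [CLY] J. Conlon, E. H. Lieb, H.-T. Yau, *The $N^{7/5}$ law for charged bosons*, Commun. Math. Phys. 116 (1988), 417–448.
- [HS] C. Hainzl, R. Seiringer, *General decomposition of radial functions on $\mathbb R^n$ and applications to $N$-body quantum systems*, Lett. Math. Phys. 61 (2002), 75–84.
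- [Mi] P. K. Mitter, *On a finite range decomposition of the resolvent of a fractional power of the Laplacian*, J. Stat. Phys. 163 (2016), 1235–1246; revised version arXiv:1512.02877.
- [Mu] S. Muirhead, *Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition*, arXiv:2206.10724.
- [Ru] E. Runa, *Finite range decomposition for a general class of elliptic operators*, arXiv:1510.07604.
- [Sc] F. Schweiger, *Finite range decompositions of Gaussian fields with applications to level-set percolation*, arXiv:2212.05756.
- [Sl] G. Slade, *Critical exponents for long-range $O(n)$ models below the upper critical dimension*, Commun. Math. Phys. 358 (2018), 343–436.
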